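\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{A short proof of the upper bound for the interval of validity\\
of the anti-maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a nontrivial source $f\geq 0$, all solutions of the Dirichlet problem for
$-\Delta_p u=\lambda|u|^{p-2}u+f(x)$ are negative when $\lambda$ lies in a certain maximal
interval $(\lambda_1,\lambda_f)$. Bobkov, Dr\'abek, and Ilyasov estimated $\lambda_f$ from above
by the minimum $\lambda_f^*$ of the Rayleigh quotient over the functions orthogonal to $f$.
We derive their theorem from one penalized minimization problem. The argument also covers the
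case they left open, so that $\lambda_f\leq\lambda_f^*\leq\lambda_2$ for every $p>1$ and in every
dimension.
\end{abstract}

\section{Introduction}

Let $p>1$, and let $\Omega\subset\mathbb{R}^N$, $N\geq1$, be a bounded $C^{1,\delta}$ domain,
$0<\delta<1$. We study the sign of weak solutions of
\begin{equation}\label{D}
\tag{$\mathcal{D}_\lambda$}
\left\{
\begin{aligned}
-\Delta_p u&=\lambda|u|^{p-2}u+f(x) &&\text{in }\Omega,\\
u&=0 &&\text{on }\partial\Omega.
\end{aligned}
\right.
\end{equation}
Here $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$, and the source
$f\in L^\infty(\Omega)\setminus\{0\}$ is nonnegative. Eigenvalues and eigenfunctions always refer
to the same problem with $f$ replaced by zero. We write $\lambda_1$ for the least eigenvalue and
$\lambda_2$ for the infimum of the remaining ones.

Solutions of \eqref{D} are positive for $\lambda<\lambda_1$. According to the
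\textit{anti-maximum principle}, due to Cl\'ement \& Peletier \cite{CP} in the linear case and to
Fleckinger et al.\ \cite{FGTT} in general, the sign is reversed just after $\lambda_1$. In other
words,
$$
\lambda_f:=\sup\left\{a:~\text{for each }\lambda\in(\lambda_1,a),
\text{ all solutions of \eqref{D} are negative in }\Omega\right\}>\lambda_1.
$$
The gap $\lambda_f-\lambda_1$ can be made arbitrarily small by the choice of $f$, see \cite{ACG},
and a lower estimate of this gap for $p=2$ is given in \cite{FHT}. Bobkov, Dr\'abek \& Ilyasov
\cite{BDI} found an upper estimate in terms of
\begin{equation}\label{eq:l*}
\lambda_f^*:=\inf\left\{\frac{\int_\Omega|\nabla u|^p\,dx}{\int_\Omega|u|^p\,dx}:~
u\in W_0^{1,p}(\Omega)\setminus\{0\},~\int_\Omega fu\,dx=0\right\}.
\end{equation}
Our purpose is to give a short proof of their result, in the following stronger form.

\begin{thm}\label{thm:1}
Let $p>1$ and $N\geq1$. Then $\lambda_1<\lambda_f^*\leq\lambda_2$. Furthermore:
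\begin{enumerate}[label={\rm(\roman*)}]
\item\label{thm:1:1} $\lambda_f<\lambda_f^*$ whenever $\lambda_f^*<\lambda_2$;
\item\label{thm:1:2} $\lambda_f\leq\lambda_f^*$ in all cases.
\end{enumerate}
\end{thm}

This is \cite[Theorem 1.1]{BDI}, except that assertion \ref{thm:1:2} is proved there only for
$p=2$ or $N=1$. The general case is posed as an open problem in \cite[Section 5]{BDI}. Recently,
Bobkov \cite{B} bounded $\lambda_f$ for sources which vanish on an open set, and pointed out that
in general even the finiteness of $\lambda_f$ was unknown, see \cite[Open problem 1.4]{B}.

Both assertions of Theorem \ref{thm:1} come from one existence statement.

\begin{prop}\label{prop:1}
There is a sequence $\mu_n\to\lambda_f^*$ such that each problem $(\mathcal{D}_{\mu_n})$ has a
sign-changing solution. If $\lambda_f^*<\lambda_2$, it can be chosen with $\mu_n<\lambda_f^*$ for
all $n$.
\end{prop}

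The only earlier proof known to us is that of \cite{BDI}, which consists of three separate
arguments. Assertion \ref{thm:1:1} is obtained by following ground state solutions as
$\lambda\nearrow\lambda_f^*$. This requires their existence (through the nonlinear Fredholm
alternative and the Palais--Smale condition), the sign of their energy, and their characterization
on the Nehari manifold. Assertion \ref{thm:1:2} is obtained from the linear Fredholm alternative
if $p=2$, and from the Leray--Schauder degree and bifurcation theory if $N=1$.

We need none of these tools. Instead, we replace the constraint in \eqref{eq:l*} by a penalty and
minimize
\begin{equation}\label{eq:J}
J_n(u):=\int_\Omega|\nabla u|^p\,dx+n\left|\int_\Omega fu\,dx-s_n\right|^p
\end{equation}
on the unit sphere of $L^p(\Omega)$. The derivative of the penalty is a multiple of $f$, so a
minimizer solves \eqref{D} after scaling, unless its penalty is zero. If $\lambda_f^*<\lambda_2$,
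we take $s_n=0$, and then the parameter $\lambda$ is just the minimum of $J_n$. If
$\lambda_f^*=\lambda_2$, a small shift $s_n$ keeps the penalty from vanishing.

Penalization is a classical device, see Courant \cite{C}. Rayleigh quotients penalized by an
integral of $u$ were studied, for other purposes, by Brandolini et al.\ \cite{BFNT} (the case
$p=2$, $f\equiv1$, $s_n=0$ of \eqref{eq:J}) and by Della Pietra \& Piscitelli \cite{DP}. Our
passage to the limit is the usual one, cf.\ \cite[Proposition 2.1]{DP}. From \cite{BDI} we take two
ideas: rescaling the positive and negative parts of a second eigenfunction separately, and using
Hopf's lemma to show that minimizers of \eqref{eq:l*} change sign. We give full proofs of both
steps.

Section \ref{sec:prop} deals with the minimizers of \eqref{eq:l*}, and Section \ref{sec:aux} with
the choice of $s_n$. Proposition \ref{prop:1} and Theorem \ref{thm:1} are proved in
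Section \ref{sec:proofs}. Section \ref{sec:discuss} comments on the assumptions.

\section{Basic properties of \texorpdfstring{$\lambda_f^*$}{lambda*}}\label{sec:prop}

We denote the $L^p(\Omega)$-norm by $\|\cdot\|$ and put $u^+:=\max\{u,0\}$, $u^-:=\min\{u,0\}$, and
$$
S:=\{u\in W_0^{1,p}(\Omega):\|u\|=1\},\qquad
F(u):=\int_\Omega fu\,dx,\qquad
A_\lambda(u):=-\Delta_pu-\lambda|u|^{p-2}u.
$$
Both $f$ and $A_\lambda(u)$ are viewed as continuous linear functionals on $W_0^{1,p}(\Omega)$, and
$|t|^{p-2}t$ means $0$ when $t=0$. We use three standard facts about the $p$-Laplacian.

\begin{enumerate}[label={\rm(P\arabic*)},leftmargin=3em]
\item\label{P1} The minimum of $\|\nabla u\|^p$ on $S$ is $\lambda_1>0$, and it is attained only at
$\pm\varphi_1$, where $\varphi_1>0$ in $\Omega$. The number $\lambda_2$ is an eigenvalue,
$\lambda_2>\lambda_1$, and its eigenfunctions change sign \cite{A,AT,L}.
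\item\label{P2} If $u\in W_0^{1,p}(\Omega)$ and $A_\lambda(u)\in L^\infty(\Omega)$, then $u$ is
bounded (see, e.g., \cite[Proposition A.1]{BT}) and $u\in C^1(\Omega)$ \cite{T}.
\item\label{P3} (Hopf's lemma, \cite[Theorem 5]{V}.) Let $B$ be an open ball and $\lambda>0$. If
$u\in C^1(\overline B)$ satisfies $u>0$ and $-\Delta_pu=\lambda u^{p-1}$ in $B$, and $u(x_0)=0$ at
some $x_0\in\partial B$, then $\nabla u(x_0)\neq0$.
\end{enumerate}

Let $\varphi$ be a second eigenfunction. Testing its equation with $\varphi^\pm$ gives
$\|\nabla\varphi^\pm\|^p=\lambda_2\|\varphi^\pm\|^p$. Since $\varphi^\pm$ and $\nabla\varphi^\pm$
vanish a.e.\ outside $\{\pm\varphi>0\}$, it follows that
\begin{equation}\label{eq:plane}
\|\nabla(a\varphi^++b\varphi^-)\|^p=\lambda_2\|a\varphi^++b\varphi^-\|^p
\quad\text{for all }a,b\in\mathbb{R}.
\end{equation}

\begin{lemma}[{cf.\ \cite[Lemmas 2.1 and 3.3]{BDI}}]\label{lem:min}
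The infimum \eqref{eq:l*} is attained, $\lambda_1<\lambda_f^*\leq\lambda_2$, and every minimizer
changes sign.
\end{lemma}
\begin{proof}
The linear functional $F$ has a nontrivial zero in the plane spanned by $\varphi^+$ and
$\varphi^-$, so \eqref{eq:plane} gives $\lambda_f^*\leq\lambda_2$. By the compact embedding
$W_0^{1,p}(\Omega)\subset L^p(\Omega)$, the set $S\cap\ker F$ is sequentially weakly closed, and
hence a minimizer exists. As $F(\varphi_1)>0$, we get $\lambda_f^*>\lambda_1$ from \ref{P1}.

Let $u$ be any minimizer. It minimizes $\|\nabla\cdot\|^p-\lambda_f^*\|\cdot\|^p$ on the hyperplane
$\ker F$, so $A_{\lambda_f^*}(u)$ vanishes on $\ker F$. Thus $A_{\lambda_f^*}(u)=cf$ for some
$c\in\mathbb{R}$, and $u\in C^1(\Omega)$ by \ref{P2}.

Suppose that $u$ does not change sign, say $u\geq0$. Then $F(u)=0$ forces $f=0$ a.e.\ in the
nonempty open set $U:=\{u>0\}$. In particular, $U\neq\Omega$, and since $\Omega$ is connected,
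$\partial U$ meets $\Omega$. Hence some $y\in U$ is closer to $\partial U$ than to
$\partial\Omega$. The largest open ball $B\subset U$ centred at $y$ satisfies
$\overline B\subset\Omega$, and $u(x_0)=0$ at some $x_0\in\partial B$. In $B$ we have
$-\Delta_pu=\lambda_f^*u^{p-1}$, so $\nabla u(x_0)\neq0$ by \ref{P3}. This is impossible, because
$x_0$ is an interior minimum point of $u$.
\end{proof}

\section{An auxiliary result}\label{sec:aux}

The next lemma supplies a test function for $J_n$, together with the shift $s_n$.

\begin{lemma}\label{lem:test}
For each $n\in\mathbb{N}$ there is $v_n\in S$ which is not an eigenfunction and satisfies
$$
\|\nabla v_n\|^p=\lambda_f^*,\qquad |F(v_n)|\leq 1/n.
$$
If $\lambda_f^*<\lambda_2$, one can take $F(v_n)=0$.
\end{lemma}
\begin{proof}
Let $v\in S$ be a minimizer of \eqref{eq:l*}. If $\lambda_f^*<\lambda_2$, then $\lambda_f^*$ is not
an eigenvalue, so $v$ is not an eigenfunction. Whenever $v$ is not an eigenfunction, we take
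$v_n=v$.

Otherwise, $\lambda_f^*=\lambda_2$ and $v$ is a second eigenfunction. For $a>1$, the function
$av^++v^-$ has Rayleigh quotient $\lambda_2$ by \eqref{eq:plane}. Since
$A_{\lambda_2}(v^+)+A_{\lambda_2}(v^-)=A_{\lambda_2}(v)=0$, we have
$$
A_{\lambda_2}(av^++v^-)=a^{p-1}A_{\lambda_2}(v^+)+A_{\lambda_2}(v^-)
=(a^{p-1}-1)A_{\lambda_2}(v^+).
$$
The right-hand side is nonzero by \ref{P1}, as $v^+$ is nontrivial and does not change sign. So
$av^++v^-$ is not an eigenfunction. Because $F(v)=0$, it remains to take
$v_n=(av^++v^-)/\|av^++v^-\|$ with $a$ close enough to $1$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Proposition \ref{prop:1}]
Take $v_n$ from Lemma \ref{lem:test} and define $J_n$ by \eqref{eq:J} with $s_n:=F(v_n)$. Thus
$|ns_n|\leq1$, and $s_n=0$ if $\lambda_f^*<\lambda_2$.

\textit{Step 1.} The functional $J_n$ is coercive, weakly lower semicontinuous, and of class $C^1$
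on $W_0^{1,p}(\Omega)$, so it attains its minimum on $S$. Let $u_n\in S$ be any minimizer, and put
$d_n:=F(u_n)-s_n$. The Lagrange multiplier rule gives $\mu_n\in\mathbb{R}$ such that
\begin{equation}\label{eq:EL}
A_{\mu_n}(u_n)=-n|d_n|^{p-2}d_n\,f.
\end{equation}
Testing \eqref{eq:EL} with $u_n$ and using $F(u_n)=d_n+s_n$, we find
\begin{equation}\label{eq:mu}
\mu_n=J_n(u_n)+ns_n|d_n|^{p-2}d_n.
\end{equation}
By \eqref{eq:EL}, a minimizer with zero penalty is an eigenfunction. The function $v_n$ has zero
penalty and is not an eigenfunction, so it is not a minimizer. Therefore,
\begin{equation}\label{eq:strict}
\|\nabla u_n\|^p+n|d_n|^p=J_n(u_n)<J_n(v_n)=\lambda_f^*.
\end{equation}
In particular, if $\lambda_f^*<\lambda_2$, then $\mu_n=J_n(u_n)<\lambda_f^*$.

\textit{Step 2.} By \eqref{eq:strict}, $d_n\to0$ and, along a subsequence, $u_n$ converges to some
$u\in S$ weakly in $W_0^{1,p}(\Omega)$ and strongly in $L^p(\Omega)$. We have
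$F(u)=\lim(d_n+s_n)=0$, and hence
$$
\lambda_f^*\leq\|\nabla u\|^p\leq\liminf_{n\to\infty}J_n(u_n)
\leq\limsup_{n\to\infty}J_n(u_n)\leq\lambda_f^*.
$$
So $u$ is a minimizer of \eqref{eq:l*}, and $\mu_n\to\lambda_f^*$ by \eqref{eq:mu}. Since
$u_n^\pm\to u^\pm$ in $L^p(\Omega)$, Lemma \ref{lem:min} shows that $u_n$ changes sign and
$\mu_n>\lambda_1$ for all large $n$.

\textit{Step 3.} For such $n$ we have $d_n\neq0$. Otherwise, \eqref{eq:EL}--\eqref{eq:strict} would
make $\mu_n$ an eigenvalue with $\lambda_1<\mu_n<\lambda_f^*\leq\lambda_2$. By \eqref{eq:EL} and
homogeneity,
$$
w_n:=-\frac{u_n}{n^{1/(p-1)}\,d_n}
$$
satisfies $A_{\mu_n}(w_n)=f$. Thus $w_n$ is a sign-changing solution of $(\mathcal{D}_{\mu_n})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Lemma \ref{lem:min} gives $\lambda_1<\lambda_f^*\leq\lambda_2$. The numbers $\mu_n$ of
Proposition \ref{prop:1} exceed $\lambda_1$ for large $n$, and then $\lambda_f\leq\mu_n$ by the
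definition of $\lambda_f$. If $\lambda_f^*<\lambda_2$, then $\mu_n<\lambda_f^*$, which proves
\ref{thm:1:1}. Letting $n\to\infty$ proves \ref{thm:1:2}.
\end{proof}

\section{Discussion}\label{sec:discuss}

\begin{enumerate}
\item The solutions $w_n$ change sign. Hence Theorem \ref{thm:1} is unaffected if negativity in the
definition of $\lambda_f$ is relaxed to $u\leq0$, or is strengthened by a sign condition on the
normal derivative as in \cite{B}.

\item The boundedness of $f$ was used only for the continuity of $F$ on $W_0^{1,p}(\Omega)$ and for
the $C^1$-regularity in Lemma \ref{lem:min}. Both persist in the setting of \cite{B}, where
$\Omega$ is of class $C^{1,1}$ and $f\in L^\gamma(\Omega)$ with $\gamma>N$, see
\cite[Propositions A.1 and A.3]{BT}. So $\lambda_f\leq\lambda_2$ holds there too. This answers
\cite[Open problem 1.4]{B}, and the hypothesis $\lambda_f\leq\lambda_2$ in the semicontinuity
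result \cite[Theorem 1.2]{B} is always satisfied.

\item The inequality in Theorem \ref{thm:1} \ref{thm:1:2} cannot be made strict: for $p=2$ and
$f=\varphi_1$ one has $\lambda_f=\lambda_f^*=\lambda_2$, see \cite[Lemma 2.1 (v)]{BDI}.

\item The sign of $f$ enters the proof only through Lemma \ref{lem:min}. It is asked in
\cite[Section 5]{BDI} whether $\int_\Omega f\varphi_1\,dx>0$ would suffice. It does not. Take
$p=2$, $\Omega=(0,\pi)$, and $f=\sin x+3\sin2x$. For $\lambda\in(1,4)$, the only solution of
\eqref{D} is
$$
u=-\left(\frac{1}{\lambda-1}-\frac{6\cos x}{4-\lambda}\right)\sin x,
$$
so $\lambda_f=10/7$. On the other hand, the test function $3\sin x-\sin2x$ gives
$\lambda_f^*\leq13/10<\lambda_f$.

\item The results of \cite{BDI} on the energy of solutions and on the branch of ground states are
of independent interest. They are neither used nor reproved here.
\end{enumerate}

\end{document}
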